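\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{note}{Note}
\newtheorem{example}{Example}

\def\CC{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cE{\mathcal{E}}
\def\tr{\operatorname{tr}}
\def\rank{\operatorname{rank}}
\def\im{\operatorname{im}}
\def\GL{\operatorname{GL}}
\def\gl{\operatorname{gl}}
\newenvironment{pf}{\par\medskip\noindent\underline{Proof}\par\nopagebreak\smallskip}{\qed\par\medskip}

\begin{document}
\pagestyle{plain}

\title{Rank factorization and birational Darboux coordinates
on coadjoint orbits of $\GL(N,\CC)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Babich proved that projecting a matrix along one of its eigenspaces splits a
coadjoint orbit of $\GL(N,\CC)$, birationally and symplectically, into a linear
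symplectic space and a smaller orbit. We give a short proof, valid for every
Jordan structure.

Write $A-\lambda=XY$, where $X$ consists of the last $\rank(A-\lambda)$ columns
of $A-\lambda$. The new coordinates are blocks of $X$ and $Y$, the projected
matrix is $\lambda+YX$, and the splitting of the symplectic form follows from
the cyclic property of the trace.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

An observation going back to Sylvester says that the matrix products $XY$ and
$YX$ have the same non-zero eigenvalues. When the factors are rectangular,
exchanging them trades a large matrix for a small one that remembers almost
everything about it.

Let us see what this gives for a $2\times2$ matrix $A$ of rank one and trace
$R$. If its second column is not zero, the first column is a multiple of the
second, and so
$$
A=XY,\qquad X=\begin{pmatrix}p\\ R+qp\end{pmatrix},\qquad
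Y=\begin{pmatrix}-q&1\end{pmatrix},\qquad YX=R .
$$
The functions $p,q$ are the usual Darboux coordinates on the orbit of $A$, and
the symplectic form is $dp\wedge dq=\tr dY\wedge dX$.

\vskip 2ex

Rational Darboux coordinates on diagonalizable orbits of any size were
constructed by Babich and Derkachov \cite{BD} from the Gauss decomposition.
Babich \cite{B1,B2} treated all Jordan structures. His main theorem
\cite[Theorem~3]{B1} splits off a linear symplectic space from the orbit and
leaves a smaller orbit, to which the theorem applies again. He later considered
the orthogonal and symplectic groups \cite{B3} and extensions of the
orbits~\cite{B4}.

The proof in \cite{B1} lifts Jordan bases from a quotient space, solves a
matrix equation for a conjugating matrix, shows that the solution can be taken
invertible, and then evaluates the form on five kinds of pairs of tangent
vectors. (My comparison is with that text; I know \cite{BD,B2,B3,B4} only from
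their abstracts and, for \cite{BD}, the account in \cite{B1}.)

The exchange of $XY$ and $YX$ has a history of its own. The Jordan forms of the
two products were compared by Flanders \cite{Fl}; the case we need is also in
the appendix ``Relating orbits'' of \cite{Bo}. Chains of such exchanges
describe conjugacy classes in \cite{KP,CB}. Up to sign, the two products are
the moment maps of a dual pair, see \cite{KKS,AHH,SV}, and the trace identity
in our proof is the one that expresses this fact. A resemblance between
coordinates of this kind and those of Babich and Derkachov is remarked on in
\cite{GMR}.

\vskip 2ex

The theorem and the coordinates in this paper are thus Babich's, and the
exchange of factors is classical. What is added is the proof obtained by
putting them together. If the right block of $Y$ is the unit matrix, then
Babich's coordinates are just blocks of $X$ and $Y$. The same normalization
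solves the lifting problem by a formula: when $A$ moves by the commutator with
$a$, the smaller matrix moves by the commutator with the right block of $Ya$.
One computation then handles all tangent vectors at once. We need no
conjugating matrices and no symplectic reduction, and no result of the papers
above is used.

Theorem~\ref{main} below is \cite[Theorem~3]{B1}, including the statement about
the enlarged orbit. Theorem~\ref{iter} is its iterated form,
\cite[Theorem~4]{B1}.

\section{Definitions and notations}

The topology is the Zariski topology. A scalar in a matrix formula stands for
that multiple of the unit matrix. The trace form identifies $\gl(N,\CC)$ with
its dual, so the coadjoint orbit $\cO(J)$ of a Jordan matrix $J$ is the set of
matrices similar to $J$. It is a smooth irreducible variety, and its tangent
vectors at $A$ are the commutators $[A,a]$, $a\in\gl(N,\CC)$. The
Kirillov--Kostant form $\omega_J$ is defined by
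\begin{equation}\label{form}
\omega_J(\dot A,\,\cdot\,)=\tr a\,dA\qquad\text{whenever }\dot A=[A,a].
\end{equation}

\begin{note}
The defining formula in \cite{B1} has the opposite sign. With that convention
$\tr dP\wedge dQ$ should be read as $\tr dQ\wedge dP$ throughout.
\end{note}

The orbit of a scalar matrix is a point, so let $J$ be non-scalar. Fix an
eigenvalue $\lambda$ of $J$ and put
$$
n=\dim\ker(J-\lambda),\qquad m=N-n=\rank(J-\lambda).
$$

\begin{definition}\label{tilde}
The $m\times m$ Jordan matrix $\tilde J$ is obtained from $J$ by lowering by
one the size of each of the $n$ blocks with eigenvalue $\lambda$. Blocks of
size zero are dropped.
\end{definition}

\section{Reduction of Jordan structure}

\begin{lemma}\label{jordan}
Let $X\in\CC^{N\times m}$ and $Y\in\CC^{m\times N}$ both have rank $m$, and let
$A=\lambda+XY$, $B=\lambda+YX$. Then $A\in\cO(J)$ if and only if
$B\in\cO(\tilde J)$.
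\end{lemma}

\begin{pf}
Since $X$ is injective, $K=\ker Y$ equals $\ker(A-\lambda)$. Since $Y$ is
surjective and $YA=BY$, the matrix $B$ represents the operator induced by $A$
on $\CC^N/K$. In a Jordan basis for $A$, passing to this quotient deletes the
eigenvector from each chain with eigenvalue $\lambda$. So the Jordan form of
$B$ comes from that of $A$ by the rule of Definition~\ref{tilde}. The rule can
be undone in only one way: raise the size of each $\lambda$-block by one, then
add $\lambda$-blocks of size one until the total size is $N$.
\end{pf}

\section{Matrix representation}

\subsection{Auxiliary spaces}

Let $\cE$ be the linear space of pairs $P\in\CC^{n\times m}$,
$Q\in\CC^{m\times n}$, with the symplectic form
$\tr dP\wedge dQ=\sum_{i,j}dP_{ij}\wedge dQ_{ji}$. For $(P,Q)\in\cE$ and
$B\in\gl(m,\CC)$ put
\begin{equation}\label{Phi}
\Phi(P,Q,B)=
\begin{pmatrix}I&0\\Q&I\end{pmatrix}
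\begin{pmatrix}\lambda&P\\0&B\end{pmatrix}
\begin{pmatrix}I&0\\Q&I\end{pmatrix}^{-1}.
\end{equation}
This is the parameterization of \cite{B1}. Introduce the matrices
$$
X=\begin{pmatrix}I&0\\Q&I\end{pmatrix}\begin{pmatrix}P\\B-\lambda\end{pmatrix},
\qquad Y=\begin{pmatrix}-Q&I\end{pmatrix},
\qquad S=\begin{pmatrix}0\\I\end{pmatrix},
$$
of sizes $N\times m$, $m\times N$ and $N\times m$. Multiplying out, we find
that $A=\Phi(P,Q,B)$ satisfies
\begin{equation}\label{XY}
A=\lambda+XY,\qquad B=\lambda+YX,\qquad YS=I,\qquad X=(A-\lambda)S .
\end{equation}
Every pair $(X,Y)$ with $YS=I$ comes from exactly one triple: $P$ is the upper
block of $X$, $-Q$ is the left block of $Y$, and $B=\lambda+YX$.

Let $E=\im S$ be the span of the last $m$ coordinate vectors. We shall compare
the open sets
\begin{align*}
U&=\{A\in\cO(J):\ \ker(A-\lambda)\cap E=0\},\\
W&=\Big\{(P,Q,B)\in\cE\times\cO(\tilde J):\
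\rank\begin{pmatrix}P\\B-\lambda\end{pmatrix}=m\Big\}.
\end{align*}
The first condition says that $(A-\lambda)S$ has rank $m$, and the second that
$X$ has rank $m$. A permutation of coordinates can move any $m$ independent
columns of $A-\lambda$ to the end. Hence the conjugates of $U$ by permutation
matrices cover $\cO(J)$.

In \cite{B1} the orbit is enlarged by gluing in the triples that violate the
rank condition. Here is a concrete model of the result.

\begin{definition}
The \emph{enlarged orbit} $\cO'(J)$ consists of the pairs $(A,K)$, where
$A\in\gl(N,\CC)$ and $K\subset\ker(A-\lambda)$ is a subspace of dimension $n$,
such that the operator induced by $A$ on $\CC^N/K$ has Jordan form $\tilde J$.
Its part where $K\cap E=0$ is denoted by $U'$.
\end{definition}

\subsection{Main theorem}

\begin{theorem}\label{main}
{\rm(a)} The sets $W\subset\cE\times\cO(\tilde J)$ and $U\subset\cO(J)$ are
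dense, $\Phi:W\to U$ is an isomorphism of varieties, and
\begin{equation}\label{split}
\Phi^*\omega_J=\tr dP\wedge dQ+\omega_{\tilde J}.
\end{equation}
Thus $\cO(J)$ is birationally symplectomorphic to $\cE\times\cO(\tilde J)$.

{\rm(b)} The map $A\mapsto(A,\ker(A-\lambda))$ embeds $\cO(J)$ in $\cO'(J)$ as
a dense open set, $\omega_J$ extends to a symplectic form on $\cO'(J)$, and
$\Phi$ extends to a symplectic isomorphism $\cE\times\cO(\tilde J)\to U'$.
\end{theorem}

\begin{pf}
\emph{The isomorphism.} By \eqref{XY} and Lemma~\ref{jordan}, $\Phi$ maps $W$
into $U$. Conversely, let $A\in U$. The $m$ columns of $X=(A-\lambda)S$ form a
basis of $\im(A-\lambda)$, so $A-\lambda=XY$ for a unique $Y$. By Cramer's rule
$Y$ is a regular function on $U$. From $XYS=X$ we get $YS=I$, and
Lemma~\ref{jordan} gives $\lambda+YX\in\cO(\tilde J)$. So $A$ has exactly one
preimage in $W$, and it depends regularly on $A$. The set $U$ is not empty,
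hence neither is $W$, and both are dense by irreducibility.

\smallskip
\emph{The form.} Take any tangent vector to $W$ and denote derivatives along it
by dots. Write $\dot A=[A,a]=XYa-aXY$ and put
$$
b=YaS .
$$
Then $\dot X=\dot AS=Xb-aX$ and $X\dot Y=\dot A-\dot XY=X(Ya-bY)$. Since $X$
is injective, we obtain
$$
\dot X=Xb-aX,\qquad \dot Y=Ya-bY,\qquad \dot B=\dot YX+Y\dot X=[B,b].
$$
By \eqref{form}, the contraction of $\Phi^*\omega_J-\omega_{\tilde J}$ with our
vector is therefore
\begin{align*}
\tr a\,dA-\tr b\,dB
&=\tr a\,(dX\,Y+X\,dY)-\tr b\,(dY\,X+Y\,dX)\\
&=\tr\dot Y\,dX-\tr\dot X\,dY\\
&=\tr\dot P\,dQ-\tr\dot Q\,dP .
\end{align*}
The last step holds because $Y=(-Q\ \ I)$ and $P$ is the upper block of $X$.
The result is the contraction of $\tr dP\wedge dQ$ with the same vector. This
proves \eqref{split} and part (a).

\smallskip
\emph{The enlargement.} The subspaces $K$ complementary to $E$ are the kernels
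of the matrices $Y=(-Q\ \ I)$, and $Q$ is the standard affine coordinate on
this chart of the Grassmannian. The matrix $A-\lambda$ vanishes on $\ker Y$
exactly when it has the form $XY$. In that case $X=(A-\lambda)S$, and the
operator induced on $\CC^N/K$ is represented by $\lambda+YX$. Hence
$(P,Q,B)\mapsto(\lambda+XY,\ker Y)$ is an isomorphism
$\cE\times\cO(\tilde J)\to U'$.

By (a), this isomorphism identifies $U$ with a dense open part of $U'$, and the
right side of \eqref{split} extends $\omega_J$ to a symplectic form on $U'$.
Permutations of coordinates preserve $\omega_J$, and they carry $U$ and $U'$ to
open covers of $\cO(J)$ and $\cO'(J)$. So $\cO'(J)$ is smooth, $\cO(J)$ is open
and dense in it, and the extended forms agree on overlaps by density.
\end{pf}

\subsection{Iteration}

Let $\lambda_1,\dots,\lambda_M$ be the roots of the minimal polynomial of $J$,
listed with multiplicity in any order. Put $J_0=J$, and obtain $J_k$ from
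$J_{k-1}$ by Definition~\ref{tilde} with $\lambda=\lambda_k$. Each step removes
the factor $t-\lambda_k$ from the minimal polynomial, so $J_{M-1}$ is the
scalar matrix $\lambda_M$. Let $n_k=\dim\ker(J_{k-1}-\lambda_k)$ and
$m_k=n_{k+1}+\dots+n_M$.

Take matrices $P_k\in\CC^{n_k\times m_k}$ and $Q_k\in\CC^{m_k\times n_k}$,
$1\le k<M$. Starting from the $n_M\times n_M$ matrices $L_{M-1}=I$ and
$\rho_{M-1}=\lambda_M$, define
$$
L_{k-1}=\begin{pmatrix}I&0\\Q_k&L_k\end{pmatrix},\qquad
\rho_{k-1}=\begin{pmatrix}\lambda_k&P_kL_k\\0&\rho_k\end{pmatrix},
$$
and put $A_k=L_k\rho_kL_k^{-1}$ for $0\le k<M$.

\begin{theorem}\label{iter}
The polynomial map $(P_k,Q_k)_{1\le k<M}\mapsto A_0=L_0\rho_0L_0^{-1}$ is an
isomorphism from the open set
$$
\rank\begin{pmatrix}P_k\\A_k-\lambda_k\end{pmatrix}=m_k,\qquad 1\le k<M,
$$
onto a dense open subset of $\cO(J)$, on which
$$
\omega_J=\sum_{k=1}^{M-1}\tr dP_k\wedge dQ_k .
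$$
The conjugates of this chart by permutation matrices cover $\cO(J)$.
\end{theorem}

\begin{pf}
We have
$L_0=\left(\begin{smallmatrix}I&0\\Q_1&I\end{smallmatrix}\right)
\left(\begin{smallmatrix}I&0\\0&L_1\end{smallmatrix}\right)$, so
$A_0=\Phi(P_1,Q_1,A_1)$ with $\lambda=\lambda_1$. The first assertion follows
from Theorem~\ref{main}(a) by induction on $M$, the case $M=1$ being a point.

Given $A\in\cO(J)$, permute the coordinates so that $A=\Phi(P,Q,B)$ with
$(P,Q,B)\in W$. By induction, $wBw^{-1}$ lies in the chart of $\cO(J_1)$ for
some permutation matrix $w$. Conjugation by $\operatorname{diag}(I,w)$
preserves $U$ and takes $A$ to $\Phi(Pw^{-1},wQ,wBw^{-1})$, which lies in the
chart of $\cO(J)$.
\end{pf}

\section{Examples}

\begin{example}
Let $J^2=0$, $J\ne0$. Then $\tilde J=0$, and one step is enough:
$$
A=\begin{pmatrix}P\\QP\end{pmatrix}\begin{pmatrix}-Q&I\end{pmatrix},
\qquad \rank P=m,\qquad \omega_J=\tr dP\wedge dQ .
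$$
The enlarged orbit consists of the pairs with $\im A\subset K\subset\ker A$.
This is the usual model of the cotangent bundle of the Grassmannian of
$n$-planes in $\CC^N$.
\end{example}

\begin{example}
Let $J$ be the nilpotent Jordan block of size $3$. With $P_1=(p_1\ \ p_2)$,
$Q_1=(q_1\ \ q_2)^T$, $P_2=p_3$ and $Q_2=q_3$ we get
$$
L_0=\begin{pmatrix}1&0&0\\q_1&1&0\\q_2&q_3&1\end{pmatrix},\qquad
\rho_0=\begin{pmatrix}0&p_1+p_2q_3&p_2\\0&0&p_3\\0&0&0\end{pmatrix}.
$$
The rank conditions are $p_3\ne0$ and $p_1+p_2q_3\ne0$, and
$\omega_J=\sum_i dp_i\wedge dq_i$.
\end{example}

\end{document}
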